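\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\M}{{\rm M}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Cyclotomic coordinates on N\'eron models of algebraic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Demchenko, Gurevich and Xarles
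on the formal completion of the N\'eron model of a torus over $\Q$ with
a tame abelian splitting field. The required isomorphism is written down
explicitly, as a product of norms of one cyclotomic power series. Neither
Honda's theory nor Edixhoven's fixed point theorem is used.
\end{abstract}

\section*{Introduction}

Honda \cite{Ho1} discovered that the formal group of an elliptic curve
over $\Q$ can be read off from its $L$-series, and he proved an analogous
statement for the $L$-series of a quadratic character. Deninger and Nart
\cite{DN} passed to tori of any dimension with a tame abelian splitting
field. The formal group law which they attach to the character group
agrees with the completed N\'eron model away from finitely many primes.
The answer over $\Z$ was found by Demchenko, Gurevich and Xarles
\cite[Theorem~5]{DGX}: the completion is represented, functorially in the
torus, by an explicit law $F_\Xi$. Their proof realizes the N\'eron model
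as a fixed subscheme of a Weil restriction, following Edixhoven \cite{Ed}.
It then computes the Honda types \cite{Ho} of this Weil restriction at all
primes, and descends them by a theory of universal fixed pairs.

In this note we prove the same theorem by exhibiting the isomorphism.
Let the torus be split over $\Q(\xi)$, where $\xi$ is a root of unity of
square-free order $q$. We form the series
$$
E(t)=\prod_{n\mid q^\infty}\bigl(1-\Delta_n(\xi)\,t^n\bigr)^{-1},
$$
where $\Delta_n$ is a product of Frobenius automorphisms, insert
$E(x_1),\ldots,E(x_d)$ into a basis of cocharacters, and take the norm
to $\Q$. The N\'eron mapping property makes this an integral formal map
into the N\'eron model. Its logarithm turns out to be that of $F_\Xi$,
and its linear coefficient has an integral inverse because characters
have integral Taylor series. The only property of N\'eron models that
we use is their definition. In particular, the integrality of $F_\Xi$
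comes out of the proof.

Several ingredients are classical. The use of products of factors
$1-\xi^at$ goes back to Honda's treatment of quadratic characters
\cite[Theorem~4]{Ho1}; for other isomorphisms between formal groups of
$L$-series and formal tori, see \cite{CG} and \cite{DG}. Taking a product
of $d$ curves as a coordinate system is a standard device of Cartier
theory, and the coefficients of $tE'(t)/E(t)$ are the ghost components of
a big Witt vector (see \cite{Ha} for both). The two facts in Section~2 are
well known, and we include their proofs. The step which inverts the linear
coefficient amounts to a description of the Lie algebra of the N\'eron
model that is known for all tame tori (see \cite{Ed}, \cite{Mo}); we obtain
the case needed here directly. Our contribution is the series $E$, which
accounts for the ramified primes, and the resulting direct argument.

The note is arranged as follows. Section~1 fixes the terminology on
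formal completions, and Section~2 deals with characters and norm maps.
In Section~3 we construct coordinates on the completion whenever the
splitting field has a normal integral basis (Theorem~\ref{main}).
In Section~4 we compute $\log E$ and deduce the theorem of Demchenko,
Gurevich and Xarles (Theorem~\ref{dgx}). We end with their application,
that the completion determines the torus. The results of \cite{DGX}
on tori over $\Q_p$ are not considered.

The following notation is used throughout. We write $X$ for the column
of variables $x_1,\ldots,x_d$ and $X^m$ for the column
$x_1^m,\ldots,x_d^m$; the letters $Y$ and $Z$ denote other such columns.
The transpose of a matrix $D$ is $D^\top$. The group of $r$-th roots of
unity is $\mu_r$, and $n\mid q^\infty$ means that $n$ is a positive
integer all of whose prime factors divide $q$. Linear maps of
coefficient rings act on power series coefficientwise.

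\section{Formal completions of N\'eron models}

Let $f$ be a tuple of power series over a ring $A$ with $f(0)=0$. Its
{\it linear coefficient} is the matrix $D$ with $f(X)\equiv DX$ modulo
degree~2. If $D\in\GL_d(A)$, then $f$ has an inverse under composition
with coefficients in $A$. For $\lambda\in\Q[[X]]^d$ with
$\lambda(X)\equiv X$ modulo degree~2, we denote by $F_\lambda$ the formal
group law $\lambda^{-1}(\lambda(X)+\lambda(Y))$ over $\Q$.

Let $T$ be a $d$-dimensional torus over $\Q$. Its {\it N\'eron model}
$\cT$ is a smooth separated group scheme over $\Z$ with generic fibre $T$
such that, for each smooth $\Z$-scheme $S$, every morphism $S_\Q\to T$
extends uniquely to a morphism $S\to\cT$. Every torus has such a model,
locally of finite type \cite[Section~10.1, Proposition~6]{BLR}.

Let $\cJ$ be the ideal sheaf of the unit section of $\cT$. By smoothness,
$\cJ/\cJ^2$ is a projective, hence free, $\Z$-module of rank $d$. Lifting
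a basis, we identify $\varprojlim\Gamma(\cT,\cO_\cT/\cJ^k)$ with
$\Z[[Z]]$. In the coordinates $Z$, the multiplication of the completion
$\hat\cT$ is a formal group law $\Phi$ over $\Z$. A formal group law
{\it represents} $\hat\cT$ if it is isomorphic to $\Phi$ over $\Z$.

Call a point $P\in\cT(\Z[[X]])$ {\it formal} if it specializes to the unit
at $X=0$. The formal points form a subgroup. A formal point $P$ pulls $\cJ^k$
back into the ideal $(x_1,\ldots,x_d)^k$, so it has coordinates
$\phi\in\Z[[X]]^d$ with $\phi(0)=0$. If $K$ is a number field and $h$ is a
regular function on $T_K$, we denote by $\hat h\in K[[Z]]$ the Taylor
series of $h$ at the unit. Then
\begin{equation}\label{value}
h(P)=\hat h\circ\phi\quad\text{in }K[[X]].
\end{equation}

\section{Characters and norm maps}

Suppose that $T$ is split over a finite Galois extension $K$ of $\Q$, with
Galois group $G$ and ring of integers $\cO_K$. Let $\cX$ be the character
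group of $T_K$. For every $\Q$-algebra $R$, evaluation of characters gives
$$
T(R)=\Hom_G\bigl(\cX,(K\otimes R)^\times\bigr).
$$
Fix a basis $\epsilon_1,\ldots,\epsilon_d$ of $\cX$, and let
$y_1,\ldots,y_d\colon\cX\to\Z$ be the dual basis. The action of $G$ on
$\cX$ is described by the representation
$$
\chi\colon G\to\GL_d(\Z),\qquad
\chi(\sigma)_{jl}=y_j(\sigma\epsilon_l),
$$
which we extend linearly to a ring homomorphism $\Z[G]\to\M_d(\Z)$.

\begin{proposition}\label{char}
For every $\epsilon\in\cX$, the series $\hat\epsilon$ lies in $\cO_K[[Z]]$.
\end{proposition}

\begin{proof}
Choose a quasi-compact open $U\subset\cT$ containing the unit section.
By flat base change, a regular function on $U_K$ is a finite $K$-linear
combination of regular functions on $U$. Hence $\hat\epsilon$ and
$\hat\epsilon^{-1}$ have bounded denominators.

Let $\fp$ be a maximal ideal of $\cO_K$. For a non-zero series $f$ with
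bounded denominators, let $v(f)$ be the least $\fp$-adic valuation of its
coefficients. Since $(\cO_K/\fp)[[Z]]$ is a domain, $v(fg)=v(f)+v(g)$
(Gauss's lemma). So $v(\hat\epsilon)+v(\hat\epsilon^{-1})=0$. Both summands
are $\le0$, as both series have constant term~1. Thus $v(\hat\epsilon)=0$
for every $\fp$.
\end{proof}

\begin{proposition}\label{norm}
Let $u\in\cO_K[[X]]$, $u(0)=1$, and $1\le j\le d$. There is a formal
point $N_j(u)\in\cT(\Z[[X]])$ such that
$$
\epsilon_l\bigl(N_j(u)\bigr)
=\prod_{\sigma\in G}(\sigma u)^{\chi(\sigma^{-1})_{jl}},
\qquad 1\le l\le d.
$$
\end{proposition}

\begin{proof}
The functor $\cR(R)=(\cO_K\otimes R)^\times$ is a smooth scheme over $\Z$,
namely the open subscheme of an affine space where the norm form of
$\cO_K$ is invertible. If $R$ is a $\Q$-algebra and $w\in\cR(R)$, the
homomorphism
$$
\cX\to(K\otimes R)^\times,\qquad
\epsilon\mapsto\prod_{\sigma\in G}(\sigma w)^{y_j(\sigma^{-1}\epsilon)}
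$$
commutes with every $\tau\in G$, as the substitution
$\sigma\mapsto\tau\sigma$ shows. This defines a morphism $\cR_\Q\to T$
taking $1$ to $1$. By the mapping property it extends to
$N_j\colon\cR\to\cT$, and $N_j(1)=1$ by uniqueness of extensions.
Now apply $N_j$ to $u\in\cO_K[[X]]^\times=\cR(\Z[[X]])$.
\end{proof}

\section{Main construction}

Assume in addition that $\cO_K$ has a $\Z$-basis of the form
$\{\sigma\xi\}_{\sigma\in G}$. Take any series $E\in\cO_K[[t]]$ with
$E(t)\equiv1+\xi t$ modulo $t^2$. Since $tE'(t)/E(t)$ has coefficients in
$\cO_K$, there are unique $\alpha_m\in\Z[G]$ such that
\begin{equation}\label{logE}
\log E(t)=\sum_{m\ge1}(\alpha_m\xi)\,\frac{t^m}{m},
\end{equation}
and $\alpha_1=1$. Put
$$
\lambda(X)=\sum_{m\ge1}\chi(\alpha_m)^\top\,\frac{X^m}{m},\qquad
P=N_1\bigl(E(x_1)\bigr)\cdots N_d\bigl(E(x_d)\bigr),
$$
and let $\phi\in\Z[[X]]^d$ be the coordinates of the formal point $P$.

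Let $T'$ be a second torus split over $K$, with a basis
$\epsilon'_1,\ldots,\epsilon'_{d'}$ of its character group $\cX'$.
A prime marks the objects attached to $T'$, with the same $\xi$ and $E$.
A homomorphism $\eta\colon T\to T'$ is described by the matrix
$C\in\M_{d,d'}(\Z)$ with
$\epsilon'_l\circ\eta=\prod_j\epsilon_j^{C_{jl}}$. It extends to the
N\'eron models and gives a homomorphism $\hat\eta\colon\Phi\to\Phi'$.

\begin{theorem}\label{main}
{\rm I.} The law $F_\lambda$ has coefficients in $\Z$, and $\phi$ is an
isomorphism from $F_\lambda$ to $\Phi$ over $\Z$.

{\rm II.} The homomorphism
$\phi'^{-1}\circ\hat\eta\circ\phi\colon F_\lambda\to F_{\lambda'}$
has linear coefficient $C^\top$.
\end{theorem}

\begin{proof}
I. Let $c\colon K\to\Q$ be the coefficient of $\xi$ with respect to the
basis $\{\sigma\xi\}$. Then $c(\cO_K)\subset\Z$, and
\begin{equation}\label{dual}
\sum_{\sigma\in G}c(\sigma\alpha\xi)\,\chi(\sigma^{-1})=\chi(\alpha),
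\qquad\alpha\in\Z[G].
\end{equation}
Indeed, by linearity we may take $\alpha\in G$, and then only the term
$\sigma=\alpha^{-1}$ survives.

Define $\Lambda\in\Q[[Z]]^d$ by $\Lambda_l=c(\log\hat\epsilon_l)$.
As $c$ is $\Q$-linear, it commutes with substitution of series with
rational coefficients. Characters are multiplicative, so
\begin{equation}\label{add}
\Lambda(\Phi(X,Y))=\Lambda(X)+\Lambda(Y).
\end{equation}
Using \eqref{value} and Proposition~\ref{norm}, then \eqref{logE} and
\eqref{dual}, we find
$$
\Lambda_l\circ\phi=c\bigl(\log\epsilon_l(P)\bigr)
=\sum_{j=1}^d\sum_{\sigma\in G}\chi(\sigma^{-1})_{jl}\,
c\bigl(\sigma\log E(x_j)\bigr)
=\sum_{j=1}^d\sum_{m\ge1}\chi(\alpha_m)_{jl}\,\frac{x_j^m}{m}.
$$
In other words,
\begin{equation}\label{key}
\Lambda\circ\phi=\lambda.
\end{equation}
The series $\log\hat\epsilon_l$ and $\hat\epsilon_l$ have the same linear
term, so the linear coefficient of $\Lambda$ is an integer matrix by
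Proposition~\ref{char}. That of $\phi$ is an integer matrix too, and by
\eqref{key} their product is the identity. Therefore $\phi$ is
invertible over $\Z$, and
$$
F(X,Y)=\phi^{-1}\bigl(\Phi(\phi(X),\phi(Y))\bigr)
$$
is a formal group law over $\Z$, isomorphic to $\Phi$ by means of $\phi$.
By \eqref{add} and \eqref{key}, $\lambda(F(X,Y))=\lambda(X)+\lambda(Y)$,
so $F=F_\lambda$.

II. Applying $c\circ\log$ to
$\hat\epsilon'_l\circ\hat\eta=\prod_j\hat\epsilon_j^{\,C_{jl}}$ gives
$\Lambda'\circ\hat\eta=C^\top\Lambda$. By \eqref{key} for $T$ and $T'$,
we get $\lambda'\circ(\phi'^{-1}\circ\hat\eta\circ\phi)=C^\top\lambda$.
Compare the linear terms.
\end{proof}

\section{Tori with a tame abelian splitting field}

By the Kronecker--Weber theorem, a tamely ramified abelian extension of
$\Q$ is contained in a cyclotomic field of square-free conductor. Thus,
for any two tori with such splitting fields, we can take $K=\Q(\xi)$,
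where $\xi$ is a root of unity of square-free order $q$.

\begin{lemma}[Hilbert]\label{basis}
The conjugates of $\xi$ form a $\Z$-basis of $\cO_K$.
\end{lemma}

\begin{proof}
The ring $\cO_K=\Z[\xi]$ has rank $|G|$ and is spanned by $\mu_q$.
If $\zeta\in\mu_q$ has order $r$ and $p$ is a prime factor of $q/r$, then
$\zeta=-\sum_{1\ne\omega\in\mu_p}\omega\zeta$, and each $\omega\zeta$
has order $pr$. By iteration, the $|G|$ roots of order $q$ span $\cO_K$.
\end{proof}

For a prime $p\nmid q$, let $\Delta_p\in G$ be the automorphism
$\xi\mapsto\xi^p$. For a prime $p\mid q$, let $\Delta_p\in G$ act trivially
on $\mu_p$ and as the $p$-th power on $\mu_{q/p}$, and let $G_p\subset G$
be the subgroup fixing $\mu_{q/p}$ pointwise. In the commutative ring
$\Z[G]$, put
$$
a_p=\Delta_p\quad(p\nmid q),\qquad
a_p=\Bigl(p-\sum_{\tau\in G_p}\tau\Bigr)\Delta_p\quad(p\mid q),
$$
and define $\Delta_m$, $a_m$ for all $m\ge1$ by complete multiplicativity.
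The data of \cite[Section~9]{DGX} are the matrices
$\Xi(p)=\chi(a_p)^\top$ and the formal group law
$$
F_\Xi=F_{\lambda_\Xi},\qquad
\lambda_\Xi(X)=\sum_{m\ge1}A_m\frac{X^m}{m},\qquad
A_m=\prod_p\Xi(p)^{{\rm ord}_p\,m}=\chi(a_m)^\top.
$$

\begin{proposition}\label{product}
The series
$E(t)=\prod_{n\mid q^\infty}\bigl(1-\Delta_n(\xi)\,t^n\bigr)^{-1}
\in\cO_K[[t]]$ satisfies
$$
\log E(t)=\sum_{m\ge1}(a_m\xi)\,\frac{t^m}{m}.
$$
\end{proposition}

\begin{proof}
For any prime $p$ and any $\zeta\in\mu_q$ of order $r$, we claim that
\begin{equation}\label{root}
a_p\zeta=
\begin{cases}
\zeta^p, & p\nmid r,\\
\zeta^p+p\,\Delta_p\zeta, & p\mid r.
\end{cases}
\end{equation}
This is clear for $p\nmid q$. For $p\mid q$ we have
$\Delta_p\zeta=\omega\zeta^p$, where $\omega$ is the component of $\zeta$
in $\mu_p$. The group $G_p$ has order $p-1$, fixes $\zeta^p$, and permutes
$\mu_p\setminus\{1\}$ simply transitively. So
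$\sum_{\tau\in G_p}\tau\Delta_p\zeta$ equals $(p-1)\zeta^p$ if $\omega=1$,
and $-\zeta^p$ otherwise. This gives \eqref{root}.

Expanding the logarithm of each factor, we get
$\log E=\sum_m b_mt^m/m$ with
$$
b_m=\sum_{n\mid m,\ n\mid q^\infty}n\,\Delta_n(\xi)^{m/n}.
$$
Since $b_1=\xi$, it is enough to show that $a_pb_m=b_{pm}$ for every prime
$p$. The order of $\Delta_n(\xi)^{m/n}$ is divisible by $p$ exactly when
$p\mid q$ and $p\nmid m/n$. Hence \eqref{root} yields
$$
a_pb_m=\sum_{n\mid m,\ n\mid q^\infty}n\,\Delta_n(\xi)^{pm/n}
+\sum_{\substack{n\mid m,\ pn\mid q^\infty\\ p\,\nmid\,m/n}}
pn\,\Delta_{pn}(\xi)^{m/n}.
$$
The divisors of $pm$ which do not divide $m$ are the numbers $pn$ with
$n\mid m$ and $p\nmid m/n$. Thus the right-hand side is $b_{pm}$.
\end{proof}

\begin{theorem}[{\cite[Theorem~5]{DGX}}]\label{dgx}
Let $\eta\colon T\to T'$ be a homomorphism of tori over $\Q$ having tamely
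ramified abelian splitting fields. Let $\cT$, $\cT'$ be the N\'eron models,
and let $C$ be the matrix of $\eta$ on characters.

{\rm I.} The law $F_\Xi$ is defined over $\Z$ and represents $\hat\cT$.
An isomorphism $F_\Xi\to\hat\cT$ is given by the formal point
$N_1(E(x_1))\cdots N_d(E(x_d))$, with $E$ as in Proposition~\ref{product}.

{\rm II.} Under these isomorphisms for $T$ and $T'$, the homomorphism
$F_\Xi\to F'_\Xi$ coming from $\eta$ has linear coefficient $C^\top$.
\end{theorem}

\begin{proof}
By Lemma~\ref{basis}, Theorem~\ref{main} applies to $\xi$ and $E$.
By Proposition~\ref{product}, we have $\alpha_m=a_m$ in \eqref{logE}.
So $\lambda=\lambda_\Xi$, and likewise for $T'$.
\end{proof}

The application made in \cite{DGX} can also be obtained without Honda's
theory.

\begin{proposition}[{\cite[Proposition~9.3]{DGX}}]\label{full}
For $T$ and $T'$ as in Theorem~\ref{dgx}, the map
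$\Hom_\Q(T,T')\to\Hom_\Z(F_\Xi,F'_\Xi)$ is bijective.
\end{proposition}

\begin{proof}
Let $f\in\Hom_\Z(F_\Xi,F'_\Xi)$ have linear coefficient $D$. The series
$\lambda'_\Xi\circ f\circ\lambda_\Xi^{-1}$ is additive, hence linear, so
$\lambda'_\Xi\circ f=D\lambda_\Xi$. Thus $D$ determines $f$. In view of
Theorem~\ref{dgx},~II, it suffices to show that $D^\top\colon\cX'\to\cX$
commutes with $G$.

Multiply the identity $\lambda'_\Xi\circ f=D\lambda_\Xi$ by a prime $p$ and
compare the coefficients of $x_1^p,\ldots,x_d^p$ modulo $p$. On the left,
the terms $pA'_mf^m/m$ with $m<p$ vanish modulo $p$, and those with $m>p$
have degree greater than $p$. By Fermat's little theorem, we obtain
$\Xi'(p)D\equiv D\,\Xi(p)\pmod p$. By Dirichlet's theorem, each
$\sigma\in G$ equals $\Delta_p$ for infinitely many $p\nmid q$. Therefore
$\chi'(\sigma)^\top D=D\chi(\sigma)^\top$, which is the required relation.
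\end{proof}

\begin{corollary}
A torus over $\Q$ with a tamely ramified abelian splitting field is
determined among such tori, up to isomorphism, by the formal completion
of its N\'eron model.
\end{corollary}

\end{document}
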